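\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{{\{0,1\}^\N}}
\newcommand{\Baire}{{\N^\N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}

\title{Synthetic Descriptive Set Theory beyond countable bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The synthetic Lebesgue--Hausdorff--Banach theorem of Pauly and de Brecht applies to the subspaces of $\OO(\N)$. We extend it to the subspaces of $\OO(\Q)$, and prove that among quasi-normal spaces it holds for no others, at any level. In particular, it fails for the Kleene--Kreisel space $\N^{\Baire}$. We also determine which countably based spaces satisfy the synthetic Jayne--Rogers theorem, and which countably based or quasi-normal spaces are $'$-overt.
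\end{abstract}

\section{Introduction}
In the \emph{synthetic descriptive set theory} of \name{Pauly} and \name{de Brecht} \cite{pdb}, a pointclass is given by an endofunctor $d$ on represented spaces, and a structure theorem for measurable functions becomes the assertion that their codomain is \emph{$d$-admissible}. The central instance is the synthetic Lebesgue--Hausdorff--Banach theorem: countably based admissible spaces are admissible for the iterated jumps $^{(\alpha)}$. It builds on work by \name{Brattka} \cite{brattka} and by \name{de Brecht} and \name{Yamamoto} \cite{dby}. It is suggested in \cite{pdb}, and again in the survey \cite{survey}, that this result may explain why countable bases appear to mark the boundary of descriptive set theory.

We show that the theorem reaches further, and find its exact boundary in a large class. The countably based spaces are the subspaces of $\OO(\N)$. We prove the theorem for all subspaces of $\OO(\Q)$, where $\Q$ has the Euclidean topology. Conversely, a quasi-normal space that satisfies the theorem at a single level embeds into $\OO(\Q)$ (Theorem \ref{theo:main}). The quasi-normal spaces, due to \name{Schr\"oder} \cite{tietze}, form a cartesian closed category containing the separable metrizable spaces. For separable metrizable $\X$, the theorem holds for $\OO(\X)$, or for $\CC(\X,\R)$, exactly if $\X$ is $K_\sigma$ (Theorem \ref{theo:function}). Two examples show that our characterization becomes false if \emph{quasi-normal} is weakened to \emph{Hausdorff}.

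The same tools apply to two further theorems in \cite{pdb}. The synthetic Jayne--Rogers theorem states that an admissible $^\nabla$-Hausdorff space with a total representation on Cantor space is $^\nabla$-admissible. A characterization of the suitable spaces was left open in \cite[Section 8]{pdbjr}. We show that a countably based space is $^\nabla$-admissible iff it is a countable union of locally closed metrizable subspaces, and that all quasi-normal spaces are $^\nabla$-admissible (Theorem \ref{theo:jr}). Finally, by \cite{pdb} the $'$-overt Polish spaces are the $K_\sigma$ ones. We characterize $'$-overtness for all countably based and all quasi-normal spaces, with no completeness or definability assumption (Theorem \ref{theo:overt}).

Some related work should be mentioned. \name{Callard} and \name{Hoyrup} \cite{ch,hoyrup} compare the topological complexity of \emph{subsets} of non-countably based spaces with the complexity of their sets of names; our question is about such spaces as \emph{codomains}. Embeddings into spaces $\OO(\X)$ were used to classify admissible spaces by \name{de Brecht}, \name{Schr\"oder} and \name{Selivanov} \cite{dbss}. \name{Ka\v{c}ena}, \name{Motto Ros} and \name{Semmes} \cite{kms} proved the classical Jayne--Rogers theorem for regular codomains. This covers maps from analytic sets into quasi-normal spaces, whereas $^\nabla$-admissibility concerns arbitrary domains. \name{Banakh} and \name{Bokalo} \cite{bb} studied spaces assembled from regular pieces as codomains of scatteredly continuous maps.

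The rest of this section recalls the background. Section \ref{sec:core} develops some short general tools, and Section \ref{sec:results} applies them to the individual endofunctors.

\subsection{Admissible spaces}
We use the notation of \cite{pdb}. All notions are understood in their continuous version, that is, relative to an arbitrary oracle. The negative results therefore also refute the computable versions. For the main positive result we comment on computability separately.

A \emph{pseudobase} of a topological space is a family $\PP$ of subsets such that, whenever $y_n \to y \in U$ with $U$ open, some $P \in \PP$ with $y \in P \subseteq U$ contains almost all $y_n$. We need the following results by \name{Schr\"oder} \cite{schroder}. The topologies of admissible represented spaces are precisely the sequential $T_0$-topologies with a countable pseudobase. These spaces are closed under subspaces, countable products and function spaces. A map between them has a continuous realizer iff it is sequentially continuous. Hence a map $e$ is an \emph{embedding}, i.e.~an isomorphism onto a represented subspace, iff $y_n \to y \Leftrightarrow e(y_n) \to e(y)$.

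\emph{From now on, $\Y$ is an admissible space and $\PP = \{B_0,B_1,\ldots\}$ is a pseudobase of $\Y$ that contains $\emptyset$ and $Y$ and is closed under finite unions and intersections.} Countably many sets can always be added to $\PP$. Alternatively, its members can be taken to be \emph{saturated}, i.e.~intersections of open sets. A saturated set omits $y$ iff it is disjoint from $\overline{\{y\}}$.

For a decreasing sequence $E = (E_k)$ of non-empty sets, write $E \to y$ if every neighbourhood of $y$ contains some $E_k$. A \emph{chain} is such a sequence with terms in $\PP$. A \emph{name} of $y$ is a chain $q$ with $q \to y$ and $y \in \bigcap_k q_k$. This defines an admissible representation \cite{schroder}, which we use throughout. Countable alphabets such as $\PP$ are discrete, and $[\tau]$ denotes the set of infinite extensions of a word $\tau$. If the letters of $\tau$ are sets, then $\bigcup\tau$ is their union.

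Let $\X$ be separable metrizable and $\mathbf{Z}$ countably based. Then $g_n \to g$ in $\CC(\X,\mathbf{Z})$ iff, whenever $g(x)$ lies in an open set $B$, some neighbourhood of $x$ is mapped into $B$ by almost all $g_n$. In particular, $V_n \to V$ in $\OO(\X)$ iff each $x \in V$ has a neighbourhood contained in almost all $V_n$. By $\R^{<\omega}$ we denote the admissible space of finitely supported real sequences, or polynomials. Convergence there is coordinatewise convergence with a common bound on the supports. This space is not countably based.

We call $\Y$ \emph{quasi-normal} if $\PP$ can be chosen to consist of zero sets $P = \phi_P^{-1}(0)$, with $\phi_P : \Y \to [0,1]$ continuous. This is the only description of the class from \cite{tietze} that we use. The maps $\phi_P$ separate points, so these spaces are Hausdorff. Separable metrizable spaces $\X$ are quasi-normal. So are $\CC(\X,\R)$ and $\CC(\X,\N)$: use the sets $\{g \mid g[B] \subseteq I\}$, for basic open $B$ and closed rational intervals $I$, to generate $\PP$.

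\subsection{Descriptive set theory}
Borel classes are boldface and numbered as in \cite{kechris}, and $\alpha$ is always a countable ordinal with $\alpha \geq 1$. Let $^{(\alpha)}$ be the endofunctor that captures $\Sigma^0_{\alpha+1}$-measurability \cite{dby,levels}. Thus, for $D \subseteq \Baire$, a map $f : D \to \Y^{(\alpha)}$ is continuous iff $f : D \to \Y$ has a $\Sigma^0_{\alpha+1}$-measurable realizer. For finite $\alpha$ this is the $\alpha$-th iterate of the jump $'$.\footnote{In \cite{pdb} the iteration is continued through limit ordinals by means of a coproduct. For infinite $\alpha$ we follow \cite{levels} instead, and go by the Borel class.} The finite mindchange endofunctor is $^\nabla$. A map $f : D \to \Y^\nabla$ is continuous iff $f : D \to \Y$ is \emph{piecewise continuous}, i.e.~continuous on each member of some countable closed cover of $D$.

Let $\Omega$ be the set of names of elements of $\OO(\Y)$. For $f : D \to \Y$ put
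\[ E_f = \{(x,u) \in D \times \Omega \mid f(x) \text{ belongs to the set named by } u\}. \]
By currying, $f$ is $^{(\alpha)}$-measurable iff $E_f \in \Sigma^0_{\alpha+1}(D \times \Omega)$, and $^\nabla$-measurable iff $E_f \in \Delta^0_2(D \times \Omega)$. The space $\Y$ is \emph{$d$-admissible} if the canonical map $d\Y \to \CC(\OO(\Y),d\mathbb{S})$ has a continuous inverse on its image. The representation of that image is itself a $d$-measurable map onto $Y$, so the definition unfolds as follows, with $D$ ranging over all subsets of $\Baire$:
\begin{itemize}
\item $\Y$ is $^{(\alpha)}$-admissible iff every $^{(\alpha)}$-measurable $f : D \to \Y$ has a $\Sigma^0_{\alpha+1}$-measurable realizer.
\item $\Y$ is $^\nabla$-admissible iff every $^\nabla$-measurable $f : D \to \Y$ is piecewise continuous.
\end{itemize}
Further, $\Y$ is \emph{$'$-overt} if $\operatorname{IsNonEmpty} : \OO'(\Y) \to \mathbb{S}'$ is continuous, where $\OO'(\Y) = \CC(\Y,\mathbb{S}')$.

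Besides Baire category and Borel determinacy, we use \name{Montgomery}'s theorem \cite[22.22]{kechris}: if $A \in \Pi^0_\alpha(\Baire \times \Baire)$, then $\{x \mid A_x \text{ is comeager in } [s]\}$ is $\Pi^0_\alpha$ for every word $s$. Here $A_x$ is the section of $A$ at $x$.

\section{Core concepts}
\label{sec:core}
\subsection{Gauges}
\begin{definition}
An increasing sequence $Q = (Q_k)$ of subsets of $Y$ \emph{bounds} a sequence $(y_n)$ if some $Q_k$ contains almost all $y_n$. It is a \emph{gauge} if it bounds every sequence converging to a point of $|Q| := \bigcup_k Q_k$. It is a \emph{$G_\delta$-gauge} if moreover each $Q_k$ is a countable intersection of open sets. A family of gauges \emph{determines} $\Y$ if $y_n \to y$ holds whenever $(y_n)$ is bounded by each $Q$ in the family with $y \in |Q|$.
\end{definition}

The union of a gauge is sequentially open, hence open. An open set can be read as a constant $G_\delta$-gauge, and in this sense any base determines the space.

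\begin{lemma}
\label{lem:conv}
Let $E$ be a decreasing sequence of non-empty sets.
\begin{enumerate}
\item $E \to y$ iff every sequence with $z_k \in E_k$ converges to $y$.
\item If $E \to y$ and $Q$ bounds all sequences converging to $y$, then $E_k \subseteq Q_k$ for almost all $k$.
\item If $E \to y$, then $y$ has a name each of whose terms contains some $E_k$.
\end{enumerate}
\begin{proof}
Item (1) is immediate, in any topological space. If (2) fails, then by monotonicity we can pick $z_k \in E_k \setminus Q_k$ for all $k$. This sequence converges to $y$ and is not bounded.

For (3), let $U \ni y$ be open. Enumerate the $P \in \PP$ with $y \in P \subseteq U$, and apply (2) to their partial unions. Thus $U$ contains a member of $\PP$ that contains both $y$ and some $E_k$. Now enumerate all members of $\PP$ of the latter kind and take partial intersections.
\end{proof}
\end{lemma}

For $u \in \PP^\N$ write $u_{\leq k} = u_0 \cup \dots \cup u_k$.

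\begin{lemma}
\label{lem:omega}
The representation of $\OO(\Y)$ is equivalent to $u \mapsto \bigcup u$, defined on those $u \in \PP^\N$ for which $(u_{\leq k})$ is a gauge.
\begin{proof}
Let $u$ be as stated and let $q$ be a name of $y$. By Lemma \ref{lem:conv}(2), $y \in \bigcup u$ iff $q_k \subseteq u_{\leq k}$ for some $k$. This condition is open in $(q,u)$.

Conversely, given a realizer of the characteristic function of $U$, list the last terms of all finite chains on which it accepts, padding with $\emptyset$. A finite chain extends to a name of any point of its last term, so all listed sets lie in $U$. If $y_n \to y \in U$, then Lemma \ref{lem:conv}(3), applied to the tails, gives a name of $y$ all of whose terms contain almost all $y_n$. One of these terms is listed.
\end{proof}
\end{lemma}

We take $\Omega$ to be this set of sequences. Any enumeration of the members of $\PP$ contained in an open set $U$ is a name of $U$. To such enumerations we will apply a form of the locking sequence lemma of \name{Blum} and \name{Blum} \cite{blum}.

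\begin{lemma}
\label{lem:lock}
Let $\emptyset \neq I \subseteq \PP$, and let every enumeration of $I$ belong to one of the closed sets $C_n \subseteq \PP^\N$, $n \in \N$. Then $\tau I^\N \subseteq C_n$ for some $n$ and some word $\tau$ over $I$.
\begin{proof}
The enumerations are comeager in $I^\N$, so some $C_n \cap I^\N$ has non-empty interior there.
\end{proof}
\end{lemma}

\subsection{The subspaces of $\OO(\Q)$}
\begin{proposition}
\label{prop:oq}
The following are equivalent:
\begin{enumerate}
\item Countably many $G_\delta$-gauges determine $\Y$.
\item $\Y$ embeds into $\OO(\Q)$.
\item $\Y$ embeds into $\OO(\X)$ for some metrizable $K_\sigma$ space $\X$.
\end{enumerate}
\begin{proof}
$1. \Rightarrow 2.$ Let $M = \{*\} \cup \N^2$ be the metrizable space in which the pairs are isolated and $*$ has the basic neighbourhoods $M_m = \{*\} \cup \{(k,j) \mid k \geq m\}$. Given a gauge with $Q_k = \bigcap_j V_{k,j}$ for open sets $V_{k,j}$, define $e(y) \subseteq M$ by
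\[ * \in e(y) \Leftrightarrow y \in |Q|, \qquad (k,j) \in e(y) \Leftrightarrow y \in V_{k,j}. \]
Then $M_m \subseteq e(y)$ iff $y \in Q_m$. So $e : \Y \to \OO(M)$ is well-defined and continuous, and if $e(y_n) \to e(y)$ with $y \in |Q|$, then $Q$ bounds $(y_n)$. The maps for a countable determining family therefore combine into an embedding into $\OO(\N \times M)$. This space embeds into $\OO(\N \times M \times \Q)$ via $V \mapsto V \times \Q$. Finally, $\N \times M \times \Q$ is countable, metrizable and without isolated points, so it is homeomorphic to $\Q$ by Sierpi\'nski's theorem.

$2. \Rightarrow 3.$ Trivial.

$3. \Rightarrow 1.$ Gauges can be pulled back along an embedding, so let $\Y = \OO(\X)$. There is a countable family of compact sets such that, whenever $x \in V$ with $V$ open, some member $L$ satisfies $x \in L \subseteq V$. For each member $L$ put $Q_k = \{V \mid B(L,2^{-k}) \subseteq V\}$, where $B(L,\varepsilon)$ is the open $\varepsilon$-neighbourhood. This set is $G_\delta$, because $B(L,2^{-k})$ is $K_\sigma$. By the description of convergence in $\OO(\X)$ and the compactness of $L$, we obtain a gauge with $|Q| = \{V \mid L \subseteq V\}$, and these gauges determine $\OO(\X)$.
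\end{proof}
\end{proposition}

\subsection{Measurable realizers}
The next lemma reduces the construction of a realizer to collecting enough correct information about the function values.

\begin{lemma}
\label{lem:cert}
Let $f : D \to \Y$, and for $r \in \N$ let $D_r \in \Sigma^0_{\alpha+1}(D)$ and $f[D_r] \subseteq Y_r \subseteq Y$. Suppose that, for every $x \in D$, a sequence converges to $f(x)$ provided that it is eventually in $Y_r$ for each $r$ with $x \in D_r$. Then $f$ has a $\Sigma^0_{\alpha+1}$-measurable realizer.
\begin{proof}
Splitting the $D_r$, we may assume that they are $\Pi^0_\alpha$. The sets $E_l(x) = \bigcap\{Y_r \mid r \leq l,\ x \in D_r\}$ contain $f(x)$, and converge to it by Lemma \ref{lem:conv}(1). By Lemma \ref{lem:conv}(3), the sets $F(x)_l = \bigcap\{B_j \mid j \leq l,\ E_l(x) \subseteq B_j\}$ form a name of $f(x)$. The term $F(x)_l$ depends only on which of $D_0,\ldots,D_l$ contain $x$, so $F$ is $\Sigma^0_{\alpha+1}$-measurable.
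\end{proof}
\end{lemma}

For negative results it suffices to consider the first jump. The reason is a boldface form of the jump inversion theorems of \name{Friedberg} and \name{MacIntyre} (see \cite{macintyre}), of which we include a proof.

\begin{proposition}
\label{prop:descent}
Every $^{(\alpha)}$-admissible space is $'$-admissible.
\begin{proof}
Let $S \subseteq \Cantor \times (\Cantor \times \N \times \{0,1\})$ be a universal $\Sigma^0_\alpha$-set. Let $J$ be the Borel set of those $x$ such that for each $n$ there is exactly one $i$ with $(x,x,n,i) \in S$, and call this value $\pi(x)(n)$. Then $\pi : J \to \Cantor$ is $\Sigma^0_\alpha$-measurable. If $g : \Cantor \to \Cantor$ is $\Sigma^0_\alpha$-measurable and $c$ is a code of $\{(x,n,i) \mid g(x)(n) = i\}$, then $c \in J$ and $\pi(c) = g(c)$.

We claim that for countably many sets $A_n \in \Sigma^0_{\alpha+1}(\Cantor)$ there is a map $s : \Cantor \to J$ with $\pi \circ s = \id$ such that all $s^{-1}(A_n)$ are $\Sigma^0_2$. Write each $A_n$ as a countable union of countable intersections of $\Delta^0_\alpha$-sets. Let $h : \Cantor \to \Cantor$ list the characteristic functions of all these $\Delta^0_\alpha$-sets. Consider the Borel game in which I plays the bits of $p$, II plays the bits of $x$ and $t$, and II wins iff $x \in J$, $\pi(x) = p$ and $h(x) = t$. A strategy for I gives a continuous map $\sigma$ with $p = \sigma(x,t)$. It loses against $(c,h(c))$, where $c$ is chosen as above for $g(x) = \sigma(x,h(x))$. So II has a winning strategy. It yields $s$ with $\pi \circ s = \id$ and $h \circ s$ continuous, which proves the claim.

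Now let $f : D \to \Y$ be $'$-measurable. We may assume $D \subseteq \Cantor$. Then $f \circ \pi$ is $^{(\alpha)}$-measurable on $\pi^{-1}(D)$, and so has a $\Sigma^0_{\alpha+1}$-measurable realizer $F$. Apply the claim to sets $A_n$ whose traces are the preimages under $F$ of the basic open sets. Then $F \circ s$ is a $\Sigma^0_2$-measurable realizer of $f$.
\end{proof}
\end{proposition}

\section{The characterizations}
\label{sec:results}
\subsection{$\Sigma^0_{\alpha+1}$-measurability}
\begin{theorem}
\label{theo:main}
Every subspace of $\OO(\Q)$ is $^{(\alpha)}$-admissible for every $\alpha$. For quasi-normal $\Y$, the following are equivalent:
\begin{enumerate}
\item $\Y$ is $^{(\alpha)}$-admissible for some $\alpha \geq 1$.
\item $\Y$ is $^{(\alpha)}$-admissible for all $\alpha \geq 1$.
\item $\Y$ embeds into $\OO(\Q)$.
\item $\Y$ embeds into $(\R^{<\omega})^\N$.
\end{enumerate}
\begin{proof}
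The first claim, and with it $3. \Rightarrow 2.$, follows from Propositions \ref{prop:oq} and \ref{prop:suff}. The implication $2. \Rightarrow 1.$ is trivial, and $1. \Rightarrow 4.$ follows from Propositions \ref{prop:descent} and \ref{prop:embed}. For $4. \Rightarrow 3.$, note that $\R^{<\omega}$ is determined by the open sets $\{a \mid a_n \in I\}$, for rational open intervals $I$, together with the $G_\delta$-gauge $Q_k = \{a \mid \forall n \geq k\ a_n = 0\}$. Pull these gauges back along the coordinates of the embedding, and use Proposition \ref{prop:oq}.
\end{proof}
\end{theorem}

For the positive part we have to find $k$ with $f(x) \in Q_k$, although we can only ask about open sets. We do so by asking about a generic open superset of $Q_m$.

\begin{proposition}
\label{prop:suff}
If countably many $G_\delta$-gauges determine $\Y$, then $\Y$ is $^{(\alpha)}$-admissible for all $\alpha$. If countably many gauges with saturated terms determine $\Y$, then $\Y$ is $'$-admissible.
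\begin{proof}
Let $f : D \to \Y$ be $^{(\alpha)}$-measurable, with $\alpha = 1$ for the second claim. By Lemma \ref{lem:cert} it suffices, for each $Q$ in the family, to cover $f^{-1}(|Q|)$ by countably many $\Pi^0_\alpha$-sets, each of which is mapped into some $Q_k$.

First let $Q_k = \bigcap_j V_{k,j}$ with $V_{k,j}$ open. For $m \in \N$ and $t \in \Baire$ put
\[ U_{m,t} = |Q| \cap \bigcap_{k \geq m} V_{k,t(k)}. \]
The set $\{(t,y) \mid y \in U_{m,t}\}$ is sequentially open. Indeed, a sequence converging to a point of $|Q|$ is eventually in some $Q_l$, and then only the finitely many $k < l$ matter. Hence $t \mapsto U_{m,t} : \Baire \to \OO(\Y)$ is continuous. Consequently $\{(x,t) \mid f(x) \in U_{m,t}\}$ is the trace on $D \times \Baire$ of a union of sets $A_{m,n} \in \Pi^0_\alpha(\Baire \times \Baire)$, $n \in \N$. By Montgomery's theorem, the sets
\[ D_{m,n,s} = \{x \in D \mid (A_{m,n})_x \text{ is comeager in } [s]\} \]
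are $\Pi^0_\alpha$ in $D$. If $f(x) \in Q_m$, then $f(x) \in U_{m,t}$ for all $t$, so $x$ lies in some $D_{m,n,s}$ by Baire category. Conversely, let $x \in D_{m,n,s}$ and $k = \max\{m,|s|\}$. For every $j$ there is some $t \in (A_{m,n})_x$ with $t(k) = j$. Thus $f(x) \in \bigcap_j V_{k,j} = Q_k$.

For the second claim, let $\PP$ consist of saturated sets and include the $Q_k$. Let $I$ be the set of members of $\PP$ contained in some $Q_k$. Write $E_f$ as the trace of a union of closed sets $A_n \subseteq D \times \PP^\N$. For words $\tau$ over $I$ consider the closed sets $D_{n,\tau} = \{x \mid \tau I^\N \subseteq (A_n)_x\}$. Enumerations of $I$ are names of $|Q|$, so these sets cover $f^{-1}(|Q|)$ by Lemma \ref{lem:lock}. Suppose that $x \in D_{n,\tau}$ and $f(x) \notin \bigcup\tau$. Continue $\tau$ by enumerating the members of $I$ that omit $f(x)$. The result is a name of $|Q| \setminus \overline{\{f(x)\}}$ lying in $(A_n)_x$, which is impossible. So $f[D_{n,\tau}] \subseteq \bigcup\tau$, and this is contained in some $Q_k$.
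\end{proof}
\end{proposition}

For $\OO(\Q)$ and finite $\alpha$ the first argument is effective. Use one gauge for each $a \in \Q$, and let $V_{k,j}$ consist of the open sets containing the $j$-th rational in $B(a,2^{-k})$. Then $U_{m,t}$ is computable from $(a,m,t)$, and the category quantifier acts computably on Borel codes of finite rank. We obtain a set of balls that is $\Sigma^0_{\alpha+1}$ uniformly in $x$ and has union $f(x)$. Since $\CC(\N,\mathbb{S}^{(\alpha)}) \cong \OO(\N)^{(\alpha)}$, the space $\OO(\Q)$ and its subspaces are $^{(\alpha)}$-admissible in the computable sense of \cite{pdb}, too.

The converse rests on the following necessary condition, which holds for all admissible spaces and every choice of $\PP$.

\begin{proposition}
\label{prop:nec}
If $\Y$ is $'$-admissible, then there are closed sets of chains $N_i$ and sets $P_i \in \PP$, $i \in \N$, such that
\[ \{(p,y) \mid p \text{ is a chain and } p \not\to y\} = \bigcup_{i \in \N} N_i \times P_i. \]
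\begin{proof}
We construct a measurable function whose input may abandon the name it has begun, and switch to a point taken from a chain $p$. The switch is permitted only if $p$ has a suitable limit.

Consider sequences $r$ whose letters are members of $\PP$, each either \emph{marked} or \emph{unmarked}. Let $q = (q_0,q_1,\ldots)$ be the finite or infinite sequence of marked letters of $r$. Let $D$ consist of the pairs $(p,r)$, with $p$ a chain, that are of one of two kinds:
\begin{enumerate}
\item[(I)] $q$ is a name of a point $y$. We put $f(p,r) = y$.
\item[(II)] $q = (q_0,\ldots,q_m)$ is finite and decreasing, $p$ converges to some point of $q_m$, and the letters of $r$ after the last marked one form a name of a point $z \in p_m$. We put $f(p,r) = z$.
\end{enumerate}
We claim that, for $u \in \Omega$, we have $f(p,r) \in \bigcup u$ iff one of the following holds:
\begin{enumerate}
\item[(a)] For some $k$, the term $q_k$ exists, $q_k \subseteq u_{\leq k}$, and either $p_k \subseteq u_{\leq k}$ or $\forall l\ p_l \not\subseteq u_{\leq l}$.
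\item[(b)] Some letter of $r$ comes after all marked letters and is contained in some $u_{\leq k}$.
\end{enumerate}
The final disjunction in (a) always holds for almost all $k$. In case (I), condition (a) is therefore equivalent to $y \in \bigcup u$, and (b) is false. In case (II), condition (b) is equivalent to $z \in \bigcup u$. If (a) holds in case (II), then $\bigcup u \supseteq q_k \supseteq q_m$ contains a limit of $p$. Lemma \ref{lem:conv}(2) rules out the second alternative, so $z \in p_m \subseteq p_k \subseteq \bigcup u$. This proves the claim.

Both conditions are $\Sigma^0_2$. So $f$ is $'$-measurable and has a $\Sigma^0_2$-measurable realizer $F$. For $R \in \PP$ write $\{x \in D \mid R \text{ occurs in } F(x)\} = D \cap \bigcup_n C_{R,n}$, with $C_{R,n}$ closed in the space of all pairs $(p,r)$. Our indices are the triples $i = (R,n,s)$, where $s$ is a finite word that ends in a marked letter and whose marked letters $q_0,\ldots,q_m$ decrease. Put $P_i = q_m$ and
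\[ N_i = \{p \mid p_m \not\subseteq R, \text{ and } (p,sw) \in C_{R,n} \text{ for every infinite unmarked } w\}. \]
This set is closed.

Suppose that $p \in N_i$ converges to a point of $P_i$. Pick $z \in p_m \setminus R$ and a name $w$ of $z$. Then $(p,sw)$ is of kind (II) and lies in $C_{R,n}$. So $R$ occurs in a name of $z$, contradicting $z \notin R$.

Conversely, let $p \not\to y$. Fix an open $U \ni y$ that contains no $p_k$, and a name $q$ of $y$. The sequences $r$ whose marked letters spell $q$ form a non-empty $G_\delta$-set $T$, and $\{p\} \times T$ is covered by the $C_{R,n}$ with $R \subseteq U$. By Baire category, one such $C_{R,n}$ contains $\{p\} \times (T \cap [s])$ for some $s$ with $T \cap [s] \neq \emptyset$. We may extend $s$ so that it ends in a marked letter $q_m$. Every $sw$ with $w$ unmarked lies in the closure of $T \cap [s]$. Also $p_m \not\subseteq R$. Hence $(p,y) \in N_i \times P_i$ for $i = (R,n,s)$.
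\end{proof}
\end{proposition}

\begin{proposition}
\label{prop:embed}
Every quasi-normal $'$-admissible space embeds into $(\R^{<\omega})^\N$.
\begin{proof}
Let $\PP$ consist of zero sets, and take $N_i$, $P_i$ from Proposition \ref{prop:nec}. Let $\chi(z) = \{P \in \PP \mid z \in P\}$, and let $K$ be the closure of $\chi[Y]$ in the compact space $\{0,1\}^\PP$. Each $t \in K$ is a prime filter of the lattice $\PP$, since that is a closed condition. The chain $p^t$ with $p^t_k = \bigcap\{B_j \in t \mid j \leq k\}$ depends continuously on $t$. It converges to $y$ iff every neighbourhood of $y$ contains a member of $t$. The sets $K_i = \{t \in K \mid p^t \in N_i\}$ are compact. Put
\[ \mathcal{J}_i = \{B \in \PP \mid B \cap P_i = \emptyset, \text{ or } B \text{ belongs to no } t \in K_i\}. \]

Every name $q$ of a point $w$ has a term in $\mathcal{J}_i$. If $w \notin P_i$, this is because $P_i$ is closed. If $w \in P_i$ and there were no such term, the decreasing compact sets $\{t \in K_i \mid q_k \in t\}$ would be non-empty. A common element $t$ would satisfy $p^t \to w$ and $(p^t,w) \in N_i \times P_i$, which is impossible.

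By Lemma \ref{lem:conv}(3), the sets $Q_{i,k} = \bigcup\{B_j \in \mathcal{J}_i \mid j \leq k\}$ therefore form a gauge with union $Y$. Let $e_i(y) = (\phi_{Q_{i,k}}(y))_{k \in \N}$. This sequence vanishes from position $k$ on iff $y \in Q_{i,k}$, so $e_i : \Y \to \R^{<\omega}$ is continuous. Let $e$ be the tuple of all $e_i$ and all $\phi_B$, $B \in \PP$, where we regard $\R$ as a subspace of $\R^{<\omega}$.

Suppose that $e(z_n) \to e(y)$, but $z_n \not\to y$. Passing to a subsequence, we may assume that all $z_n$ avoid some neighbourhood of $y$, and that $\chi(z_n) \to t$. Each member of $t$ contains almost all $z_n$, so $p^t \not\to y$. Choose $i$ with $t \in K_i$ and $y \in P_i$. As $(e_i(z_n))$ converges, some $Q_{i,k}$ contains almost all $z_n$, and so belongs to $t$. By primeness some $B \in \mathcal{J}_i$ belongs to $t$. Since $t \in K_i$, this forces $B \cap P_i = \emptyset$. But now $\phi_B(y) > 0$, whereas $\phi_B(z_n) = 0$ for almost all $n$. This contradiction shows that $e$ is an embedding.
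\end{proof}
\end{proposition}

\subsection{Function spaces}
Proposition \ref{prop:nec} also settles the spaces $\OO(\X)$, which for non-empty $\X$ are not even $T_1$.

\begin{theorem}
\label{theo:function}
Let $\X$ be separable metrizable. Let $\Y$ be $\OO(\X)$ or $\CC(\X,\R)$, or $\CC(\X,\N)$ in case $\X$ is zero-dimensional. For each $\alpha$, the space $\Y$ is $^{(\alpha)}$-admissible iff it embeds into $\OO(\Q)$, iff $\X$ is $K_\sigma$.
\begin{proof}
If $(U_n)$ is a base of $\mathbf{Z}$, then $g \mapsto \{(n,x) \mid g(x) \in U_n\}$ embeds $\CC(\X,\mathbf{Z})$ into $\OO(\N \times \X)$. So if $\X$ is $K_\sigma$, then $\Y$ embeds into $\OO(\Q)$ by Proposition \ref{prop:oq}, and this implies $^{(\alpha)}$-admissibility.

Now let $\Y$ be $^{(\alpha)}$-admissible, and thus $'$-admissible. We may assume $X \neq \emptyset$. Let $\rho$ map $\Cantor$ continuously onto a compact metric space containing $\X$. For a binary word $s$, let $A_s$ be the closed $2^{-|s|}$-neighbourhood of the image of $[s]$. If $\Y = \OO(\X)$, let $y = X$ and $E_s = \{V \mid X \setminus A_s \subseteq V\}$. In the other cases, let $y = 0$ and let $E_s$ be the set of functions vanishing outside $A_s$. Include all $E_s$ in $\PP$. Then $a \mapsto (E_{a|k})_{k \in \N}$ maps $\Cantor$ continuously to chains.

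If $\rho(a) \notin X$, each point of $X$ has a neighbourhood that misses almost all $A_{a|k}$. So the chain converges to $y$ by Lemma \ref{lem:conv}(1). If $\rho(a) \in X$, then each $E_{a|k}$ contains an open set omitting $\rho(a)$, respectively a function with value $1$ at $\rho(a)$. So the chain does not converge to $y$. By Proposition \ref{prop:nec}, the chains not converging to $y$ form an $F_\sigma$-set. Hence $\rho^{-1}(X)$ is $F_\sigma$ in $\Cantor$, and its image $X$ is $K_\sigma$.
\end{proof}
\end{theorem}

\begin{corollary}
The admissible spaces $\N^{\Baire}$ and $\OO(\Baire)$ are not $^{(\alpha)}$-admissible for any $\alpha \geq 1$.
\end{corollary}

\subsection{Hausdorff spaces}
It is natural to hope that the first three conditions of Theorem \ref{theo:main} are equivalent for all admissible spaces. We show that both $1. \Rightarrow 2.$ and $2. \Rightarrow 3.$ fail for Hausdorff spaces.

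Both examples have the same form. Let $T$ be compact metrizable, let $S = (S_k)$ be an increasing sequence of subsets, and let $X \subseteq \bigcup_k S_k$. Declare $(y_n)$ to converge to $y$ if it does so in $T$ and, in case $y \in X$, is bounded by $S$. Call a set closed if it is closed under the declared limits. This gives a sequential topology refining that of $T$, in which the declared sequences converge.

No other sequences converge. Indeed, if $y_n \to y \in X$ in $T$ and $(y_n)$ is unbounded, take a subsequence with $k$-th term outside $S_k \cup \{y\}$. Its range meets each $S_k$ in a finite set and accumulates in $T$ only at $y$, so it is closed in the new topology. By Lemma \ref{lem:conv}(1), the sets $B$ and $B \cap S_k$, for basic open $B \subseteq T$, form a pseudobase. We thus have an admissible Hausdorff space $\Y(T,S,X)$.

\begin{proposition}
There is an admissible Hausdorff space that is $'$-admissible, but not $^{(\alpha)}$-admissible for any $\alpha \geq 2$.
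\begin{proof}
Let $T = X = \Cantor$. Partition $T$ into countably infinitely many Bernstein sets, and let $S_k$ be the union of the first $k+1$ of them. No $S_k$ contains an uncountable Borel set. The space $\Y = \Y(T,S,X)$ is determined by the gauge $S$ and the clopen subsets of $T$. All its subsets are saturated, so it is $'$-admissible by Proposition \ref{prop:suff}.

Let $f = \id : T \to \Y$. By Lemma \ref{lem:conv}, for $u \in \Omega$ we have $y \in \bigcup u$ iff $\forall k\, \exists n\ [y|n] \cap S_k \subseteq u_{\leq n}$. Thus $E_f$ is $\Pi^0_2$, and $f$ is $^{(\alpha)}$-measurable for all $\alpha \geq 2$. Every name has a term contained in some $S_k$, by Lemma \ref{lem:conv}(2). If $f$ had a Borel realizer $F$, the Borel sets $\{y \mid \exists l\ F(y)_l \subseteq S_k\} \subseteq S_k$ would cover $T$. But they are countable.
\end{proof}
\end{proposition}

In the second example, ordinary Baire category is replaced by a topology modelled on eventually different forcing. The compactness argument is in the spirit of \name{Miller}'s analysis of that forcing \cite{miller}.

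\begin{proposition}
There is an admissible Hausdorff space that is $^{(\alpha)}$-admissible for all $\alpha$, but does not embed into $\OO(\Q)$.
\begin{proof}
Let $T = \{0,1\}^{<\N} \cup \Cantor$ carry its usual compact zero-dimensional topology, in which words are isolated and $y|n \to y$. Choose a dense sequence $(x_k)$ in $\Cantor$. For each $k$ let $Z_k \subseteq \Cantor \setminus \{x_l \mid l \in \N\}$ be the range of a sequence converging to $x_k$. Put $Z = \bigcup_k Z_k$, $X = \Cantor \setminus Z$, $S_k = X \cup Z_0 \cup \dots \cup Z_k$ and $\Y = \Y(T,S,X)$.

\emph{There is no embedding.} For a gauge $Q$, let $N_Q$ be the set of $y \in X \cap |Q|$ such that $Q$ does not bound $(y|n)_n$. Suppose that a cylinder $I \subseteq \Cantor$ meets $N_Q$. The set $|Q| \cap X$ is open in $X$ for the topology of $T$, so $I \cap |Q|$ contains some $x_k$, and therefore some $z \in Z_k$. By Lemma \ref{lem:conv}, an open $T$-neighbourhood of $z$ is contained in a term of $Q$. This neighbourhood misses $N_Q$. So $N_Q$ is nowhere dense in $\Cantor$. For $y \in X$, the sequence $(y|n)$ does not converge to $y$ in $\Y$. Hence the sets $N_Q$ of a determining family cover the comeager set $X$, and the family is uncountable. Now use Proposition \ref{prop:oq}.

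\emph{A category quantifier.} Let $\mathcal{R}$ consist of the clopen subsets of $T$ and the cofinite subsets of the sets $Z_k$. For a word $\tau$ over $\mathcal{R}$, let $c(\tau)$ be the union of its clopen letters. For finite $K \subseteq T \setminus \bigcup\tau$, let $[\tau,K]$ be the set of $u \in \mathcal{R}^\N$ extending $\tau$ with $K \cap \bigcup u = \emptyset$. These non-empty sets are a base of a topology refining the product topology. It is a Baire topology, because $\bigcap_n [\tau_n,K_n] \neq \emptyset$ whenever the $\tau_n$ strictly increase and the $K_n$ increase. In the rest of the proof, \emph{comeager} refers to this topology, while Borel classes refer to the product topology. For $A \subseteq \Baire \times \mathcal{R}^\N$ put
\[ A^\tau = \{x \mid A_x \text{ is comeager in some } [\tau,K]\}. \]

We show by induction that $A^\tau \in \Sigma^0_{\alpha+1}$ if $A \in \Pi^0_\alpha$. Write the complement of $A$ as $\bigcup_j A_j$, where the $A_j$ are of lower $\Pi$-classes, or are basic clopen rectangles if $\alpha = 1$. In either case all $A_j^\rho$ are $\Sigma^0_\alpha$. Call an extension $\rho$ of $\tau$ \emph{bad for $x$} if $x \in \bigcup_j A_j^\rho$. By the Baire property, $A_x$ is comeager in $[\tau,K]$ iff $K$ meets $\bigcup\rho$ for every bad $\rho$. Here we use that $[\rho,K']$ meets $[\tau,K]$ iff $K \cap \bigcup\rho = \emptyset$.

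The set $\bigcup\tau$ is $G_\delta$ in $T$, so its complement is an increasing union of compact sets $L_n$. Moreover, $\bigcup\rho \setminus c(\rho) \subseteq Z$. Hence $x \in A^\tau$ iff there are a finite $H \subseteq Z \setminus \bigcup\tau$ and an $n$ with the following property: some $K \subseteq L_n$ with at most $n$ elements meets $c(\rho)$ for all bad $\rho$ with $H \cap \bigcup\rho = \emptyset$. Fix $H$ and $n$. The candidates $K$ form a compact space, and meeting $c(\rho)$ is a closed condition. So a failure of the property is witnessed by finitely many bad $\rho$, and is a $\Sigma^0_\alpha$-condition on $x$. There are only countably many pairs $(H,n)$, which completes the induction.

\emph{Admissibility.} Include $\mathcal{R}$ and $X$ in $\PP$. Let $G$ be the set of $u \in \mathcal{R}^\N$ that list a cofinite subset of each $Z_k$, and for which each point of $Z \cap \bigcup u$ lies in a clopen term. Below any $[\tau,K]$ we can append $Z_k \setminus K$, or a clopen set that contains a given $z \notin K$ and misses $K$. So $G$ is comeager. For $u \in G$, the sequence $(X,u_0,u_1,\ldots)$ is in $\Omega$. Indeed, a sequence converging to a point of $X$ is eventually in some $S_k$ and eventually avoids any finite subset of $Z$, and all other points of the union lie in clopen terms.

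Let $f : D \to \Y$ be $^{(\alpha)}$-measurable. Then $\{(x,u) \in D \times G \mid f(x) \in X \cup \bigcup u\}$ is the trace of a union of $\Pi^0_\alpha$-sets $A_n$. If $x \in D \cap A_n^\tau$, as witnessed by $K$, then $f(x) \in X \cup \bigcup\tau$. Otherwise any $u \in G \cap (A_n)_x \cap [\tau, K \cup \{f(x)\}]$ would give a contradiction.

We apply Lemma \ref{lem:cert} to the pairs $(D \cap A_n^\tau, X \cup \bigcup\tau)$ and the pairs $(f^{-1}(J),J)$ for clopen $J \subseteq T$. The latter ensure convergence in $T$, which suffices if $f(x) \notin X$. If $f(x) \in X$, the sets $(A_n)_x$ cover $G$. Baire category in $[\emptyset,\{f(x)\}]$ then gives $n$ and $\tau$ with $x \in A_n^\tau$ and $f(x) \notin \bigcup\tau$. A sequence that is eventually in $X \cup \bigcup\tau$ and in $T \setminus c(\tau)$ is bounded by $S$, as required.
\end{proof}
\end{proposition}

\subsection{$\Delta^0_2$-measurability}
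A set is \emph{locally closed} if it is the intersection of an open and a closed set.

\begin{theorem}
\label{theo:jr}
An admissible space that is a countable union of locally closed quasi-normal subspaces is $^\nabla$-admissible. A countably based admissible space is $^\nabla$-admissible iff it is a countable union of locally closed metrizable subspaces.
\begin{proof}
Let $f : D \to \Y$ be $^\nabla$-measurable, and let $W \cap A$ be one of the pieces, with $W$ open and $A$ closed. Then $f^{-1}(W \cap A)$ is a countable union of closed subsets of $D$. On each of them $f$ is $^\nabla$-measurable as a map into $W \cap A$, because $V \mapsto V \cup (W \setminus A) : \OO(W \cap A) \to \OO(\Y)$ is continuous. So the first claim follows from Lemma \ref{lem:jrsuff}. The remaining implication is Lemma \ref{lem:jrnec}.
\end{proof}
\end{theorem}

\begin{lemma}
\label{lem:jrsuff}
If $\Y$ is quasi-normal and $E_f \in \Pi^0_2(D \times \Omega)$, then $f$ is piecewise continuous.
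\begin{proof}
Let $\PP$ consist of zero sets. Write the complement of $E_f$ as the trace of a union of closed sets $C_n \subseteq D \times \PP^\N$. Consider a triple $i = (n,\tau,\varepsilon)$, with $\tau$ a word over $\PP$ and $\varepsilon > 0$ rational. Put $Z = \{y \mid \phi_{\bigcup\tau}(y) \geq \varepsilon\}$. For $x \in D$, let $\mathcal{F}_i(x)$ consist of the closed sets $Z \cap \bigcup\rho$, for those words $\rho$ such that $(O \times [\tau\rho]) \cap C_n = \emptyset$ for some neighbourhood $O$ of $x$. That a given set belongs to $\mathcal{F}_i(x)$ is an open condition on $x$. Hence
\[ D_i = \{x \in D \mid \mathcal{F}_i(x) \text{ has the finite intersection property}\} \]
is closed in $D$.

Every open $U \ni f(x)$ contains a member of $\mathcal{F}_i(x)$. Indeed, $U \cup (Y \setminus Z)$ has a name $u$ beginning with $\tau$, and $(x,u) \notin C_n$, so a long enough prefix $\tau\rho$ of $u$ will do. If $x \in D_i$, it follows that every $H \in \mathcal{F}_i(x)$ contains $f(x)$, since otherwise $Y \setminus H$ would contain another member.

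Now let $x \in D_i$, let $U \ni f(x)$ be open, and choose $H \in \mathcal{F}_i(x)$ with $H \subseteq U$. All $x' \in D_i$ near $x$ have $H \in \mathcal{F}_i(x')$, and so $f(x') \in U$. Thus $f$ is continuous on $D_i$.

It remains to see that each $x \in D$ lies in some $D_i$. Let $y = f(x)$ and $I = \{P \in \PP \mid y \notin P\}$. Enumerations of $I$ are names of $Y \setminus \{y\}$. By Lemma \ref{lem:lock}, $\tau I^\N \subseteq (C_n)_x$ for some $n$ and some $\tau$ over $I$. Choose $\varepsilon$ so small that $y \in Z$. Every $\rho$ contributing to $\mathcal{F}_i(x)$ has a letter outside $I$. So all members of $\mathcal{F}_i(x)$ contain $y$, and $x \in D_i$.
\end{proof}
\end{lemma}

\begin{lemma}
\label{lem:jrnec}
A countably based $^\nabla$-admissible space $\Y$ is a countable union of locally closed metrizable subspaces.
\begin{proof}
Let $\PP$ be a base. For $r \in \PP^\N$ put $f(r) = y$ if, for every open $U \ni y$, we have $y \in r_k \subseteq U$ for almost all $k$. By $T_0$ there is at most one such $y$. Let $D$ be the domain of $f$. If $f(r) \in \bigcup u$, then $r_k \subseteq u_{\leq k}$ for almost all $k$. Otherwise this inclusion holds for only finitely many $k$. So $f$ is $^\nabla$-measurable, and there are closed sets $C_n \subseteq \PP^\N$ covering $D$ such that $f$ is continuous on each $D \cap C_n$.

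For $n \in \N$, a word $\tau$ and $W \in \PP$ put
\[ S_{n,\tau,W} = \{y \in W \mid \tau w \in C_n \text{ for all } w \in \PP^\N \text{ such that } \forall k\ y \in w_k \subseteq W\}. \]
Suppose that $w$ witnesses $y \in W \setminus S_{n,\tau,W}$. Then $[\tau w_0 \ldots w_k] \cap C_n = \emptyset$ for some $k$, and so the neighbourhood $w_0 \cap \dots \cap w_k$ of $y$ misses $S_{n,\tau,W}$. Hence these sets are locally closed.

They also cover $Y$. Suppose that $y$ lies in none of them, and let $(W_n)$ be a name of $y$. Starting with the empty word $\tau_0$, we can extend $\tau_n$ properly to $\tau_{n+1}$, using letters $B$ with $y \in B \subseteq W_n$, such that $[\tau_{n+1}] \cap C_n = \emptyset$. The resulting sequence lies in $D$ but in no $C_n$, a contradiction.

Finally we show that $S = S_{n,\tau,W}$ is regular, and hence metrizable by Urysohn's theorem. Let $y \in S \cap U$ with $U$ open, and let $w$ be a name of $y$ with $w_0 \subseteq W$. Then $\tau w \in D \cap C_n$. By continuity, $f$ maps $D \cap C_n \cap [\tau w_0 \ldots w_k]$ into $U$ for some $k$. Let $z \in S$ lie in the closure of $S \cap w_k$, and let $v$ be a name of $z$ with $v_0 \subseteq W$. For each $l$ there is a point in $S \cap w_k \cap v_l$, which shows that $\tau w_0 \ldots w_k v_0 \ldots v_l W W \ldots \in C_n$. As $C_n$ is closed, $\tau w_0 \ldots w_k v \in C_n$. This sequence is mapped to $z$, so $z \in U$. Thus the closure of $S \cap w_k$ in $S$ is contained in $U$.
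\end{proof}
\end{lemma}

The counterexample in \cite{pdbjr} violates the $T_D$ separation axiom, which is put forward there as a candidate condition. The next corollary, applied to any non-regular countably based Hausdorff space, shows that even Hausdorff separation does not suffice.

\begin{corollary}
For countably based admissible $\mathbf{Z}$, the space $\mathbf{Z}^\N$ is $^\nabla$-admissible iff $\mathbf{Z}$ is metrizable.
\begin{proof}
One direction is immediate from Theorem \ref{theo:jr}. For the other, cover $\mathbf{Z}^\N$ by countably many locally closed metrizable sets. They remain locally closed in the product of the discrete topologies on $Z$, which is completely metrizable. By Baire category, one of them contains a set $\{z_0\} \times \dots \times \{z_k\} \times Z^\N$, and thus a copy of $\mathbf{Z}$.
\end{proof}
\end{corollary}

\subsection{Relative compactness and $'$-overtness}
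Call $A \subseteq W$ \emph{relatively compact in $W$} if every sequence in $A$ has a subsequence converging to a point of $W$. Call $W$ \emph{$\sigma$-relatively compact} if it is a countable union of such sets. The covering version of this notion appears in work by \name{Clontz} on the Menger game \cite{clontz}.

\begin{theorem}
\label{theo:overt}
A countably based admissible space is $'$-overt iff all its open subspaces are $\sigma$-relatively compact. A quasi-normal space is $'$-overt iff it is $K_\sigma$.
\begin{proof}
The first claim is Lemmas \ref{lem:overtnec} and \ref{lem:overtcb}. A quasi-normal $'$-overt space is $K_\sigma$ by Lemmas \ref{lem:overtnec} and \ref{lem:relcomp}. Conversely, compact subsets of a quasi-normal space are metrizable, since the countably many $\phi_P$ separate points. So a non-empty quasi-normal $K_\sigma$ space is a continuous image of $\N \times \Cantor$. By \cite{pdb}, the latter space is $'$-overt, and continuous surjections preserve $'$-overtness.
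\end{proof}
\end{theorem}

\begin{lemma}
\label{lem:overtnec}
Every open subspace of an admissible $'$-overt space is $\sigma$-relatively compact.
\begin{proof}
For open $W$ the inclusion $\OO'(W) \to \OO'(\Y)$ is continuous, so $W$ is $'$-overt. It thus suffices to treat $W = Y$. Let $\PP$ consist of saturated sets. As complementation $\OO(\Y) \to \OO'(\Y)$ is continuous, $\{u \in \Omega \mid \bigcup u \neq Y\}$ is the trace of a union of closed sets $C_n \subseteq \PP^\N$. Enumerations of $I_y = \{P \in \PP \mid y \notin P\}$ are names of $Y \setminus \overline{\{y\}}$. By Lemma \ref{lem:lock}, the sets $A_{n,\tau} = \{y \mid \tau I_y^\N \subseteq C_n\}$ cover $Y$.

Given a sequence in $A_{n,\tau}$, pass to a subsequence $(y_j)$ such that each $P \in \PP$ contains $y_j$ either for almost all or for only finitely many $j$. Let $v$ enumerate the sets of the second kind. Each prefix of $v$ is a word over some $I_{y_j}$, so $\tau v \in C_n$. If $(y_j)$ had no limit, every point would have an open neighbourhood omitting $y_j$ for infinitely many $j$. All members of $\PP$ inside such a neighbourhood occur in $v$. Then $\tau v$ would be a name of $Y$, a contradiction. So $A_{n,\tau}$ is relatively compact.
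\end{proof}
\end{lemma}

\begin{lemma}
\label{lem:overtcb}
If $\Y$ is countably based and all its open subspaces are $\sigma$-relatively compact, then $\Y$ is $'$-overt.
\begin{proof}
Let $\PP$ be a base. We begin with the usual decomposition of a $'$-open set (cf.~\cite{dby,ch}). From a name of $S \in \OO'(\Y)$ we continuously obtain enumerations of sets of words $M_n$ such that a name $q$ denotes a point of $S$ iff, for some $n$, no prefix of $q$ is in $M_n$. For a non-empty finite chain $\sigma$, let $W_\sigma$ be its last term. Let $V_{\sigma,n}$ be the union of the $W_\rho$, for finite chains $\rho$ that extend $\sigma$ and have a prefix in $M_n$. Then $y \in W_\sigma \setminus V_{\sigma,n}$ iff $\sigma$ extends to a name of $y$ and no such name has a prefix in $M_n$. The names of a point form a $G_\delta$-set, so Baire category gives $S = \bigcup_{\sigma,n} (W_\sigma \setminus V_{\sigma,n})$.

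Fix once and for all decompositions $W_\sigma = \bigcup_j A_{\sigma,j}$ into relatively compact subsets. Let $V^k_{\sigma,n}$ be the finite union enumerated into $V_{\sigma,n}$ by stage $k$. Then
\[ S \neq \emptyset \iff \exists \sigma,n,j\ \forall k \quad A_{\sigma,j} \not\subseteq V^k_{\sigma,n}. \]
The direction from left to right is clear. For the other, pick $y_k \in A_{\sigma,j} \setminus V^k_{\sigma,n}$. A subsequence converges to a point of $W_\sigma$, and this point lies in none of the increasing open sets $V^k_{\sigma,n}$. The right-hand side is a $\Sigma^0_2$-condition on the name of $S$.
\end{proof}
\end{lemma}

\begin{lemma}
\label{lem:relcomp}
A relatively compact subset $A$ of a quasi-normal space is contained in a compact set.
\begin{proof}
The map $\phi = (\phi_P)_{P \in \PP} : \Y \to [0,1]^\PP$ is a continuous injection. Let $L$ be the closure of $\phi[A]$. By relative compactness, each point of $L$ has the form $\phi(w)$, and any sequence $(a_k)$ in $A$ with $\phi(a_k) \to \phi(w)$ converges to $w$. It suffices to show that $\phi^{-1}$ is continuous on the compact set $L$.

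Let $(O_k)$ be a decreasing base of open neighbourhoods of $\phi(w) \in L$, and let $U \ni w$ be open. The sets $E_k = A \cap \phi^{-1}(O_k)$ converge to $w$. By Lemma \ref{lem:conv}(3) there are $k$ and a zero set $P$ with $E_k \subseteq P \subseteq U$. Each point of $\phi^{-1}(L \cap O_k)$ is a limit of a sequence in $E_k$, and so lies in $P \subseteq U$.
\end{proof}
\end{lemma}

\section{Concluding remarks}
The two synthetic structure theorems have incomparable ranges. The space $\N^{\Baire}$ satisfies the Jayne--Rogers theorem, but fails the Lebesgue--Hausdorff--Banach theorem at every level. For $\OO(\N) \cong \mathbb{S}^\N$ it is the other way round. Overtness and admissibility, on the other hand, are linked: by Theorems \ref{theo:function} and \ref{theo:overt}, a separable metrizable space $\X$ is $'$-overt iff $\OO(\X)$ is $'$-admissible.

All three properties are now decided for the countably based and for the quasi-normal spaces. We have not characterized them for arbitrary admissible spaces. For $^{(\alpha)}$-admissibility, Propositions \ref{prop:suff} and \ref{prop:nec} give a sufficient and a necessary condition in that generality. The two Hausdorff examples show that an exact condition must depend on $\alpha$, and must admit spaces outside $\OO(\Q)$.

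\end{document}
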